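\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ac}{\gamma_{\rm a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[The gap of antidot lattices at arbitrary coupling]
{The spectral gap of graphene antidot lattices at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Dirac operator with a periodic mass term which models graphene
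with a regular array of obstacles. We find two terms of the asymptotics of the
gap for small obstacles. The error is uniform in the strength of non-negative
obstacles, and the range of validity is optimal for obstacles which change sign.
We also characterise the periodic masses for which the gap is closed.
\end{abstract}
\maketitle

\section{Introduction}

Near the Fermi level the electrons of graphene obey a massless Dirac equation,
so the material has no band gap \cite{CN}. One way to produce a gap is to
pattern the sheet with a periodic array of obstacles, called an antidot lattice
\cite{Ped}. In the continuum model of \cite{Fur,BTP} each obstacle is a mass
term. For circular obstacles of very large mass, a non-rigorous cell
approximation predicts a gap proportional to the radius of the obstacle divided
by the area of the cell \cite{BTP}.

The rigorous results known to us concern weak obstacles. Take the period as unit
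of length, and let $\alpha$ be the size of an obstacle, $\beta$ its strength and
$\Phi$ the integral of its profile. Barbaroux, Cornean and Stockmeyer
\cite[Theorem 1.1]{BCS} proved that if $\Phi>0$ and $\alpha\beta$ is small, then
the half-width of the gap is at least $\alpha^2\beta(\Phi-C\alpha\beta)$. For
$\Phi=0$, $\alpha=1$ and small $\beta$ they obtained a lower bound of order
$\beta^3$ under a non-degeneracy condition. Their first result was extended to
other kinetic energies in \cite{BCZ}, with the same restriction on $\alpha\beta$
in the Dirac case. Khrabustovskyi and Lotoreichik \cite{KL} proved norm resolvent
convergence to a Dirac operator with constant mass in a regime which corresponds
to $\alpha\beta|\log\alpha|^{1/2}\to0$, and asked what happens beyond it.

Here we drop the smallness of $\alpha\beta$ and replace the lower bound by an
asymptotic formula. We also give a necessary and sufficient condition for a gap
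which involves no small parameter. We now describe the model.

\subsection{Setting and main results}
Let $\chi$ be a bounded real function with compact support in
$\Omega:=(-1/2,1/2]^2$, and put $\Phi:=\int\chi$ and $\chi_-:=\max\{-\chi,0\}$.
We write $z=x_1+ix_2$, $\db=(\partial_1+i\partial_2)/2$ and
$\partial=(\partial_1-i\partial_2)/2$. With the Pauli matrices $\sigma_j$ and a
bounded real function $m$, set
\[
H_0:=-i\sigma\cdot\nabla=\begin{pmatrix}0&-2i\partial\\-2i\db&0\end{pmatrix},
\qquad H_m:=H_0+m\sigma_3 .
\]
These operators are self-adjoint on $H^1(\R^2,\C^2)$. For $\alpha\in(0,1/2]$ and
$\beta>0$ the antidot lattice is described by
\[
H(\alpha,\beta):=H_0+\beta\sum_{n\in\Z^2}\chi\Big(\frac{x-n}{\alpha}\Big)\sigma_3,
\qquad g=g(\alpha,\beta):=\dist\big(0,\sigma(H(\alpha,\beta))\big).
\]
The map $\psi\mapsto\sigma_1\bar\psi$ anticommutes with $H(\alpha,\beta)$, so the
gap is the interval $(-g,g)$.

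The gap is governed by a quantity attached to one obstacle. For a bounded real
$q$ with compact support, the problem
\begin{equation}\label{ab}
2\db a=qb,\qquad 2\partial b=qa,\qquad (a,b)\to(1,0)\ \text{ at infinity}
\end{equation}
has exactly one solution, and the \emph{scattering mass}
\[
M(q):=\int_{\R^2}qa
\]
is real (see Section \ref{ss:one}). Throughout the paper we use the abbreviations
\[
\lambda:=\alpha\beta,\qquad \kappa:=\alpha M(\lambda\chi),\qquad
\ell:=\min\{1,\lambda\|\chi\|_\infty\},\qquad \Lambda:=1+\lambda\|\chi_-\|_\infty .
\]

\begin{theorem}\label{t1}
There is a universal constant $C$ such that the following holds for all $\chi$,
all $\alpha\in(0,1/2]$ and all $\beta>0$.
\begin{enumerate}
\item[(i)] $\displaystyle\Big|\,g-|\kappa|+\frac{|\kappa|^3}{2\pi}\log\frac1\alpha\,\Big|
\le C\alpha^3\ell^3\Lambda$.
\item[(ii)] $g\le C\alpha\ell$. If $|\kappa|\ge C\alpha^3$, then
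$\displaystyle g\ge\frac{|\kappa|}{C(1+\alpha^2\Lambda)}$.
\end{enumerate}
\end{theorem}

For weak obstacles $M(\lambda\chi)=\lambda\Phi+O(\lambda^3)$ by Lemma \ref{l:M}.
Hence
\begin{equation}\label{weak}
g=\alpha^2\beta\big(|\Phi|+O(\alpha^2\beta^2)\big)\qquad\text{for }\alpha\beta\le1,
\end{equation}
with a constant depending on $\|\chi\|_\infty$. This sharpens
\cite[Theorem 1.1]{BCS} and makes it two-sided. In general, the error in (i) is
$o(\alpha)$ when $\alpha$ and $\alpha^3\beta\|\chi_-\|_\infty$ tend to zero.
For non-negative obstacles, $\Lambda=1$ and no condition on $\beta$ remains.

\begin{theorem}\label{t2}
Assume $\chi\ge0$ and $\Phi>0$. There is $C=C(\chi)$ such that for all
$\alpha\in(0,1/2]$ and $\beta>0$
\[
C^{-1}\min\{\alpha^2\beta,\alpha\}\le g\le C\min\{\alpha^2\beta,\alpha\},\qquad
\Big|\frac g\kappa-1\Big|\le C\alpha^2\ell^2\log\frac1\alpha .
\]
The function $\lambda\mapsto M(\lambda\chi)$ is strictly increasing and bounded.
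If $\chi$ is the indicator function of a Jordan domain $D$, then its limit at
infinity is $2\pi\operatorname{cap}(\overline D)$, where $\operatorname{cap}$ is
the logarithmic capacity.
\end{theorem}

\noindent{\bf Remark.} Let $\chi$ be the indicator function of the disc $|z|<r$.
Inside the disc the solution of \eqref{ab} with $q=\lambda\chi$ is
$(a,b)=(I_0(\lambda|z|),I_1(\lambda|z|)z/|z|)/I_0(\lambda r)$, where $I_0,I_1$ are
modified Bessel functions. Thus $M(\lambda\chi)=2\pi rI_1(\lambda r)/I_0(\lambda r)$.
In physical units, with period $L$, Fermi velocity $v_{\rm F}$, and discs of
radius $R$ and mass $\mu$, the full gap is therefore
\[
E_{\rm g}=\frac{4\pi\hbar v_{\rm F}R}{L^2}\,
\frac{I_1(\mu R/\hbar v_{\rm F})}{I_0(\mu R/\hbar v_{\rm F})}
\Big(1+O\Big(\frac{R^2}{L^2}\log\frac LR\Big)\Big),
\]
uniformly in $\mu>0$. This joins the regime of \cite{BCS} to the law predicted in
\cite{BTP}. For other shapes of large mass, the radius has to be replaced by the
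capacity.

For identical inclusions $dD$, period $\ep$ and mean mass $m_\star$, the operator
of \cite{KL} is unitarily equivalent to $\ep^{-1}H(\alpha,\beta)$ with $\chi=1_D$,
$\alpha=d/\ep$ and $\lambda=m_\star\ep^2/(d|D|)$. By Theorem \ref{t2}, its
half-gap is $(1+o(1))\,m_\star M(\lambda1_D)/(\lambda|D|)$ as $\ep\to0$. This tends
to $m_\star$ if $d/\ep^2\to\infty$ and to zero if $d/\ep^2\to0$. In particular,
the convergence proved in \cite{KL} does fail for small inclusions.

\medskip
The next result applies to arbitrary periodic masses.

\begin{theorem}\label{t3}
Let $m$ be bounded, real and $\Z^2$-periodic.
\begin{enumerate}
\item[(i)] There is exactly one $\tau(m)\in\R$ with $0\in\sigma(H_{m-\tau(m)})$.
If $m\le m'$ and $m\ne m'$ as elements of $L^\infty$, then $\tau(m)<\tau(m')$.
\item[(ii)] Zero is never an eigenvalue of a Bloch fiber of $H_m$ with non-zero
quasi-momentum.
\item[(iii)] $0\in\sigma(H_m)$ if and only if $m=\Delta w/(2|\nabla w|)$ for a real
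$w\in W^{2,4}_{\rm loc}(\R^2)$ such that $w-x_1$ is periodic and $\nabla w$
vanishes nowhere.
\end{enumerate}
\end{theorem}

By (ii), \eqref{weak} and the analytic Fredholm theorem, if $\Phi\ne0$ and
$\alpha$ is fixed, then the gap is open for all $\beta>0$ outside a discrete set.
The following examples show that this set can be non-empty, and that the range
$\alpha^3\beta\|\chi_-\|_\infty\ll1$ for the asymptotics cannot be enlarged.

\begin{proposition}\label{p4}
{\rm(i)} There is a smooth $\chi$ with $\Phi>0$ such that $g(\alpha,1/\alpha)=0$
for all $\alpha\in(0,1/2]$.

{\rm(ii)} There are constants $M_0,C>0$, smooth profiles $\chi_n$ with
$\|\chi_n\|_\infty\le1$, and numbers $\lambda_n\to\infty$ with the following
property. For $\chi=\chi_n$, every $\alpha\in(0,1/2]$ and $\beta=\lambda_n/\alpha$,
we have $\kappa=\alpha M_0$ and $g\le C\kappa\,(\alpha^3\beta)^{-1/2}$.
\end{proposition}

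Beyond that range we do not determine the worst possible decay of $g/|\kappa|$.
The power of $\alpha^3\beta\|\chi_-\|_\infty$ is $-1$ in Theorem \ref{t1}(ii) and
$-1/2$ in the example.

The Feshbach reduction used below is that of \cite{BCS}. The main new ingredient
is a bound for one obstacle which does not depend on the positive part of the
mass. It rests on the primitive of the square of a zero mode. This device comes
from the theory of the Ising model \cite{Sm}; for massive fermions see
\cite{Park,Ch}. Parts (i) and (ii) of Theorem \ref{t3} are continuum analogues of
results on periodic Ising models due to Li \cite{Li} and to Cimasoni and
Duminil-Copin \cite{CD}, whose proofs use dimers. The remaining sections prove
the four statements in order.

\section{Proof of Theorem \ref{t1}}

In this section and in the appendix all constants, including those implied by
$O(\cdot)$, are universal. We write $\Omega_t:=t\Omega$, $D_r:=\{|z|<r\}$ and
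$\cL:=\Lambda+\log(1/\alpha)$. Convolution with $1/(2\pi z)$ is denoted by $\cC$,
so that $2\db\,\cC f=f$.

\subsection{A single obstacle}\label{ss:one}
For bounded real $q$ put $L_qu:=2\db u-q\bar u$ and $Ju:=(u,-i\bar u)$. Then
$H_qJu=iJ(i\overline{L_qu})$. Every spinor has a unique decomposition
$\psi=Ju+iJv$, and pointwise
\begin{equation}\label{real}
|\psi|^2=2(|u|^2+|v|^2),\qquad |H_q\psi|^2=2(|L_qu|^2+|L_qv|^2).
\end{equation}
If $L_qu=f$, then
\begin{equation}\label{square}
\db(u^2)=q|u|^2+uf .
\end{equation}
Where $f=0$ the right side is real, so the form $\Re(u^2dz)$ is closed. Its
primitive $w$ lies in $W^{2,p}_{\rm loc}$ for all $p<\infty$ and satisfies
\begin{equation}\label{prim}
2\partial w=u^2,\qquad|\nabla w|=|u|^2,\qquad\Delta w=2q|\nabla w| .
\end{equation}
Conversely, if $w\in W^{2,4}_{\rm loc}(\R^2)$ solves the last equation and
$\nabla w$ has no zeros, then $u=\sqrt{2\partial w}$ solves $L_qu=0$.

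A solution $w$, and the difference of two solutions, satisfy linear equations
$\Delta v=\mathbf b\cdot\nabla v$ with bounded $\mathbf b$. We shall use the strong
maximum principle \cite[Theorem 9.6]{GT}: if $v\in W^{2,2}_{\rm loc}$ satisfies
$\Delta v\ge\mathbf b\cdot\nabla v$ in a domain and attains its maximum there, then
$v$ is constant.

Now let $q$ have compact support. Suppose that $L_qu=0$ and $u\to\omega\in\C$ at
infinity. Put $s=\cC(q\bar u/u)$, with $\bar u/u:=0$ where $u=0$. Then $ue^{-s}$ is
entire, so
\begin{equation}\label{sim}
u=\omega e^{s}.
\end{equation}
This is the similarity principle of Bers and Vekua \cite{Ve}. In particular,
$H_q\psi=0$ has no non-zero solution which tends to zero at infinity.

Let $G_0$ be convolution with the fundamental solution
$\cG(x)=i\sigma\cdot x/(2\pi|x|^2)$ of $H_0$. On $L^2$ of a disc containing
$\supp q$, the operator $G_0$ is compact and self-adjoint, and $1+G_0q\sigma_3$ is
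injective by the above. Hence we may define the self-adjoint operator
\[
T_q:=q\sigma_3(1+G_0q\sigma_3)^{-1}=q\sigma_3-q\sigma_3G_0T_q ,
\]
and $G_q:=G_0-G_0T_qG_0$. For compactly supported $f\in L^2$, the function $G_qf$
solves $H_q\psi=f$ and is $O(1/|x|)$ at infinity. For $\xi\in\C^2$, the function
$\xi-G_0T_q\xi$ is the unique solution of $H_q\psi=0$ which tends to $\xi$. For
$\xi=(1,0)$ it equals $(a,-ib)$, with $a,b$ as in \eqref{ab}, and
\begin{equation}\label{ab2}
a=1+\cC(qb),\qquad\bar b=\cC(q\bar a).
\end{equation}

Recall that the analytic capacity $\ac(X)$ of a compact set $X$ is the supremum
of $|F_1|$ over the functions $F=F_1/z+O(z^{-2})$ which are holomorphic off $X$ and
satisfy $|F|\le1$.

\begin{lemma}\label{l:M}
We have $\int qb=0$, $M(q)=\int q(|a|^2+|b|^2)$ and
$\int T_q\xi=M(q)\sigma_3\xi$. The functional $M$ is strictly increasing in $q$,
and $|M(q)|\le2\pi\ac(\supp q)$. If $\supp q\subset\Omega$ and $\|q\|_\infty\le1$, then
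\[
M(q)=\int q-\int q\,|\cC q|^2+O(\|q\|_\infty^5).
\]
\end{lemma}

\begin{proof}
If $F=F_0+F_1/z+\dots$ is holomorphic near infinity, then $\int\db F=\pi F_1$. From
\eqref{ab} we get
\[
\db(a^2)=qab=\partial(b^2),\qquad 2\db(a\bar b)=q(|a|^2+|b|^2).
\]
Integrating and using \eqref{ab2} gives $\int qb=0$ and
$\overline{M(q)}=\int q(|a|^2+|b|^2)$. The solution which tends to $(0,1)$ is
$(i\bar b,\bar a)$, and the formula for $\int T_q\xi$ follows.

For $|\omega|=1$, the function $\omega a+\bar\omega\bar b$ solves $L_qu=0$, so it has
no zeros by \eqref{sim}. Thus $|a|\ne|b|$ everywhere, and $|b|<|a|$ by continuity.
The function $\bar b/a=M(q)/(2\pi z)+\dots$ is holomorphic off $\supp q$, which
gives the bound by $\ac$. (This quotient imitates Garabedian's formula for the
Ahlfors function; see \cite{Ga}.) Differentiating $T_q$ in the direction $p$ gives
$(1+q\sigma_3G_0)^{-1}p\sigma_3(1+G_0q\sigma_3)^{-1}$. Therefore
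\[
\frac d{dt}M(q+tp)\Big|_{t=0}=\int p\,(|a|^2-|b|^2),
\]
which proves monotonicity. The expansion follows by iterating \eqref{ab2}, since
the kernel of $\cC$ is odd.
\end{proof}

From now on $V:=\beta\chi(\cdot/\alpha)\sigma_3$, and $T$ is the operator $T_q$ for
$q=\beta\chi(\cdot/\alpha)$. By scaling,
\begin{equation}\label{kap}
\int T\xi=\kappa\sigma_3\xi .
\end{equation}
For $\phi\in H^1(\Omega_{3\alpha/2},\C^2)$, and for $f\in L^2$ supported in
$\Omega_\alpha$, define
\[
N(\phi):=\alpha^{-1}\|\phi\|_{L^2(\Omega_{3\alpha/2})}
+\Lambda^{1/2}\|H_0\phi\|_{L^2(\Omega_{3\alpha/2})},\qquad
N^*(f):=\sup_{N(\phi)\le1}|\sps\phi f| .
\]
The following estimate is proved in the appendix.

\begin{lemma}\label{l:T}
For all $\alpha\in(0,1/2]$ and $\beta>0$ we have $N^*(T\phi)\le C\alpha\ell N(\phi)$.
\end{lemma}

For constants $N(\xi)=3|\xi|/2$. Hence $|\int f|\le CN^*(f)$ and
$|\kappa|\le C\alpha\ell$. If $x\notin\Omega_{7\alpha/4}$, the columns of
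$y\mapsto(\cG(x-y)-\cG(x))^*$ are annihilated by $H_0$ in $\Omega_{3\alpha/2}$ and
are $O(\alpha/|x|^2)$ there. Thus
\begin{equation}\label{far}
\Big|G_0f(x)-\cG(x)\int f\Big|\le C\alpha|x|^{-2}N^*(f),\qquad x\notin\Omega_{7\alpha/4}.
\end{equation}

Next, let $R$ be an operator on $L^2(\Omega)$ with $\|H_0Rf\|\le\|f\|$, whose kernel
is $O(|x-y|^{-1})$ for $x\in\Omega_{3\alpha/2}$. An example is $G_0$. Then
\begin{equation}\label{NR}
N(Rf)\le C\cL^{1/2}\|f\|,\qquad
N(Rf)\le C\Lambda^{1/2}\|f\|\quad\text{if }\supp f\subset\Omega_{2\alpha}.
\end{equation}
The second bound follows from the Schur test. For the first, the part of $f$
outside $\Omega_{2\alpha}$ contributes at most $C(\log\frac1\alpha)^{1/2}\|f\|$
pointwise, by the Cauchy--Schwarz inequality.

\subsection{Bloch--Floquet representation and proof of Theorem \ref{t1}(i)}
For $k\in[-\pi,\pi]^2$, let $h_k$ be the operator $H_0+V$ in $L^2(\Omega,\C^2)$ with
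the boundary conditions $\psi(x+n)=e^{ik\cdot n}\psi(x)$. Then
$\sigma(H(\alpha,\beta))=\bigcup_k\sigma(h_k)$; see \cite[Section XIII.16]{RS}.
Define the isometry $e_k:\C^2\to L^2(\Omega,\C^2)$ by $e_k\xi=e^{ik\cdot x}\xi$, and put
\[
Q_k:=1-e_ke_k^*,\qquad s:=\frac{\kappa^2}{2\pi}\log\frac1\alpha .
\]
We state three lemmas, deduce part (i) from them, and prove them afterwards. In
the first two we assume that
\begin{equation}\label{small}
\alpha^2\ell^2\Lambda\le\delta
\end{equation}
for a small universal $\delta$. Then $\alpha\ell\le\delta^{1/2}$. Also
$\alpha^2\Lambda\le1$, because $\Lambda\le2$ when $\ell<1$.

\begin{lemma}\label{l:B}
Under \eqref{small}, $Q_kh_kQ_k$ is invertible on the range of $Q_k$. Its inverse
$B_k$, extended by zero, and $\Theta_k:=B_kVe_k$ satisfy
\[
\|B_k\|\le C(1+\alpha\ell\cL),\qquad\Theta_k^*\Theta_k=s+O(\alpha^2\ell^2\Lambda).
\]
\end{lemma}

\begin{lemma}\label{l:F}
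Under \eqref{small},
\[
e_k^*(V-VB_kV)e_k=\kappa\sigma_3+O(\alpha^2\ell\Lambda^{1/2}|k|)+O(\alpha^3\ell^3\Lambda).
\]
\end{lemma}

\begin{lemma}\label{l:up}
For all $\alpha\in(0,1/2]$ and $\beta>0$ we have $g\le C\alpha\ell$. Moreover,
$g^2\int_\Omega(|a|^2+|b|^2)\le C$, where $a,b$ solve \eqref{ab} with $q=\lambda\chi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
Put $r:=\alpha^3\ell^3\Lambda$. If \eqref{small} fails, then $r\ge\delta\alpha\ell$,
and the claim follows from $g+|\kappa|\le C\alpha\ell$.

Assume \eqref{small}. Fix $C_0$ with $|\kappa|\le C_0\alpha\ell$ and let $E$ be real with
$|E|\le(C_0+1)\alpha\ell$. If $\delta$ is small, then $|E|\,\|B_k\|\le1/2$. On the range
of $Q_k$ we then have
\[
(Q_kh_kQ_k-E)^{-1}=B_k+EB_k(1-EB_k)^{-1}B_k .
\]
By the Feshbach formula, $E\in\sigma(h_k)$ if and only if the Hermitian matrix
\[
F_k(E)=\sigma\cdot k-E+e_k^*(V-VB_kV)e_k-E\,\Theta_k^*(1-EB_k)^{-1}\Theta_k
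\]
is singular. Since $\alpha\ell\cL+\alpha^2\ell^2\cL^2\le C\Lambda$, we have
\[
E^2\|B_k\|\,\|\Theta_k\|^2\le C\alpha^4\ell^4\cL(1+\alpha\ell\cL)\le Cr .
\]
Lemmas \ref{l:B} and \ref{l:F} therefore give
\[
\big\|F_k(E)-\big(\sigma\cdot k+\kappa\sigma_3-(1+s)E\big)\big\|\le\ep|k|+Cr,
\qquad\ep:=C\alpha^2\ell\Lambda^{1/2}\le1 .
\]
Both singular values of $\sigma\cdot k+\kappa\sigma_3$ equal
\[
(|k|^2+\kappa^2)^{1/2}\ge\ep|k|+|\kappa|(1-\ep^2),
\]
and $|\kappa|\ep^2\le Cr$. Hence $F_k(E)$ is invertible for all $k$ when
$(1+s)|E|<|\kappa|-Cr$.

At $k=0$ the larger eigenvalue of $F_0(E)$ is continuous in $E$ and equals
$|\kappa|-(1+s)E+O(r)$. It changes sign between the points $(|\kappa|\pm Cr)/(1+s)$,
which lie in the admitted range of $E$ if $\delta$ is small. Thus
$g=|\kappa|/(1+s)+O(r)$. Finally $|\kappa|s^2\le Cr$, which gives (i).
\end{proof}

\subsection{Analysis of the Feshbach operator}
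Let $R_k$ be the inverse of the free fiber on the range of $Q_k$, extended by
zero. Then $\|R_k\|\le1/\pi$ and $H_0R_k=Q_k$. Its kernel is a function of $x-y$,
which we write as
\[
\sum_{p\in k+2\pi(\Z^2\setminus\{0\})}(\sigma\cdot p)^{-1}e^{ip\cdot x}=\cG(x)+K_k(x).
\]
The function $K_k(x)$ is smooth in $(k,x)$ for $x\in(-1,1)^2$. Indeed, let $\theta$ be
a radial cut-off near the origin. The Fourier transform of $\theta\cG$ is smooth
and differs from $(\sigma\cdot p)^{-1}$ by a rapidly decreasing function for
$|p|\ge\pi$, so the claim follows by Poisson summation. Moreover, $K_0$ is odd.
In particular, \eqref{NR} applies to $R_k$.

We use the same letter $K_k$ for the convolution operator. Let $f$ be supported
in $\Omega_\alpha$. Apply the definition of $N^*$ to the columns of $K(x-\cdot)^*$ and
of its derivatives, and use $\alpha^2\Lambda\le1$. For any smooth kernel $K$ this
gives
\[
N(Kf)\le C\Big(\sup_{\Omega_{3\alpha}}|K|
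+\alpha\Lambda^{1/2}\|K\|_{C^2(\Omega_{3\alpha})}\Big)N^*(f).
\]
In the same way $|K_kf|\le CN^*(f)$ on $\Omega$. Since $K_0(0)=0$, we obtain
\begin{equation}\label{K}
\begin{gathered}
N(K_kf)\le CN^*(f),\qquad N(K_0f)\le C\alpha\Lambda^{1/2}N^*(f),\\
N((K_k-K_0)f)\le C|k|N^*(f).
\end{gathered}
\end{equation}
We also have
\begin{equation}\label{e}
N(e_k\xi)\le C|\xi|,\qquad N((e_k-e_0)\xi)\le C\alpha\Lambda^{1/2}|k|\,|\xi| .
\end{equation}

By Lemma \ref{l:T} and \eqref{K}, $N(K_kT\phi)\le N(\phi)/2$ if $\delta$ is small. As
$K_kT$ is compact and has smooth range, $1+K_kT$ is invertible on
$L^2(\Omega_\alpha)$. The self-adjoint operator $S_k:=T(1+K_kT)^{-1}$ satisfies
\begin{equation}\label{S}
N^*(S_k\phi)\le C\alpha\ell N(\phi).
\end{equation}
From $T=V-VG_0T$ we get $S_k=V-VR_kS_k$. It follows that
$Q_kh_k(R_k-R_kS_kR_k)=Q_k$. Hence $B_k$ exists, and
\begin{equation}\label{BS}
B_k=R_k-R_kS_kR_k,\qquad\Theta_k=R_kS_ke_k,\qquad V-VB_kV=S_k .
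\end{equation}

\begin{proof}[Proof of Lemma \ref{l:F}]
The identity $S_k-S_0=-S_k(K_k-K_0)S_0$ and \eqref{K}--\eqref{S} give
\[
e_k^*S_ke_k-e_0^*S_0e_0=O(\alpha^2\ell\Lambda^{1/2}|k|).
\]
By \eqref{kap},
\[
e_0^*S_0e_0-\kappa\sigma_3=-e_0^*TK_0S_0e_0=O(\alpha^3\ell^2\Lambda^{1/2}).
\]
This suffices unless $\ell$ is smaller than a universal constant. In that case we
work in $L^2(\Omega_\alpha)$. There $\|V\|=\ell/\alpha$, the operators $G_0$ and $R_0$
have norm $O(\alpha)$, and $\|K_0\|\le C\alpha^3$. Thus $T$ and $S_0$ both equal
$V+O(\ell^2/\alpha)$. Since $\|1_{\Omega_\alpha}e_0\|=\alpha$,
\[
e_0^*TK_0S_0e_0=e_0^*VK_0Ve_0+O(\alpha^3\ell^3).
\]
The first term on the right vanishes because $K_0$ is odd.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:B}]
The bound on $B_k$ follows from \eqref{BS}, \eqref{S} and \eqref{NR}. Let $|\xi|=1$
and $f=S_ke_k\xi$. Then $\Theta_k\xi=R_kf$ and $N^*(f)\le C\alpha\ell$. By duality and
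the second bound in \eqref{NR},
\[
\|R_kf\|_{L^2(\Omega_{2\alpha})}\le C\alpha\ell\Lambda^{1/2}.
\]
On $\Omega\setminus\Omega_{2\alpha}$, \eqref{far} gives
\[
R_kf(x)=\cG(x)\int f+O\big(\alpha\ell(1+\alpha|x|^{-2})\big).
\]
Now $|\cG(x)\eta|=|\eta|/(2\pi|x|)$ for $\eta\in\C^2$, and the integral of $|x|^{-2}$
over $\Omega\setminus\Omega_{2\alpha}$ is $2\pi\log\frac1{2\alpha}$. Hence
\[
\|\Theta_k\xi\|^2=\frac1{2\pi}\Big|\int f\Big|^2\log\frac1\alpha+O(\alpha^2\ell^2\Lambda).
\]
By \eqref{e} and the preceding proof,
$\int f=e_0^*S_ke_k\xi=\kappa\sigma_3\xi+O(\alpha^2\ell\Lambda^{1/2})$. So
$|\int f|^2=\kappa^2+O(\alpha^3\ell^2\Lambda^{1/2})$, and the lemma follows from
$\alpha\log(1/\alpha)\le1$.
\end{proof}

\subsection{Bounds for arbitrary coupling}
We no longer assume \eqref{small}. Fix a smooth $\zeta$ which equals $1$ on
$\Omega_{7/8}$ and has compact support in the interior of $\Omega$.

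\begin{proof}[Proof of Lemma \ref{l:up}]
Let $\xi=(1,0)$ and $\psi=\xi-\zeta G_0T\xi$. This function satisfies periodic
boundary conditions, and $h_0\psi=-[H_0,\zeta]G_0T\xi$. By \eqref{far} and Lemma
\ref{l:T}, $|G_0T\xi|\le C\alpha\ell$ on $\Omega\setminus\Omega_{7/8}$. Thus
$g\|\psi\|\le C\alpha\ell$. The second claim follows, because
$\|\psi\|^2_{L^2(\Omega_\alpha)}=\alpha^2\int_\Omega(|a|^2+|b|^2)$.

If $\alpha\ell$ is small, then $|\psi|\ge1/2$ on $\Omega\setminus\Omega_{7/8}$, which
gives the first claim. Otherwise we use $g\le C$, obtained from a fixed trial
function supported in $\Omega\setminus\Omega_{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(ii)]
It remains to prove the lower bound. Assume $|\kappa|\ge C_1\alpha^3$ with $C_1$
large. Since $|\kappa|\le C\alpha$, this forces $\alpha$ to be small.

Let $\psi\in H^1(\R^2,\C^2)$ and $f=H(\alpha,\beta)\psi$. In each cell, translated to
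$\Omega$, put $\phi=\psi+\zeta G_0V\psi$. This defines $\phi\in H^1(\R^2,\C^2)$, and in
each cell
\[
V\psi=T\phi,\qquad H_0\phi=f+j,\qquad j:=[H_0,\zeta]G_0T\phi,\qquad
\int_\Omega j=-\int T\phi .
\]
Let $\xi$ be the mean of $\phi$ over the cell. As $j=0$ on $\Omega_{7/8}$, the function
$\phi-\xi-G_0(1_\Omega f)$ is annihilated by $H_0$ there, and so it is harmonic.
The Poincar\'e inequality and \eqref{NR} give
\[
N(\phi-\xi)\le C\big(\|\nabla\phi\|_{L^2(\Omega)}+\cL^{1/2}\|f\|_{L^2(\Omega)}\big).
\]
Put $\nu:=|\kappa|+\alpha^2\le C\alpha$. By \eqref{kap}, \eqref{far} and Lemma \ref{l:T},
\[
\|j\|_{L^2(\Omega)}\le C\big(\nu|\xi|+\alpha N(\phi-\xi)\big),\qquad
\Big|\int_\Omega j+\kappa\sigma_3\xi\Big|\le C\alpha N(\phi-\xi).
\]

Let $X$ and $Z$ be the $\ell^2$-norms, over all cells, of $|\xi|$ and of
$N(\phi-\xi)$. Let $Y=\|\nabla\phi\|=\|H_0\phi\|$ and $F=(1+\alpha^2\Lambda)^{1/2}\|f\|$.
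Note that $\alpha^2\cL\le1+\alpha^2\Lambda$. Since $Y\le\|f\|+\|j\|$ and $\alpha$ is
small, the above bounds imply
\[
Y+\|j\|\le C(F+\nu X),\qquad\alpha Z\le C(F+\alpha\nu X).
\]
As $\sigma_3$ anticommutes with $H_0$, we have $\Re\sps{\sigma_3\phi}{f+j}=0$. In
$\sps{\sigma_3\phi}{j}$ we replace $\phi$ by its cell means and obtain
\[
|\kappa|X^2\le C\big((X+Y)\|f\|+\alpha ZX+Y\|j\|\big)\le C(FX+F^2+\alpha\nu X^2).
\]
If $C_1$ is large, then $C\alpha\nu\le|\kappa|/2$. Hence $X+Y+Z\le CF/|\kappa|$.

By duality, \eqref{NR} and Lemma \ref{l:T},
$\|G_0T\phi\|_{L^2(\Omega)}\le C\alpha\cL^{1/2}N(\phi)$. Therefore
\[
\|\psi\|\le C(X+Y)+C\alpha\cL^{1/2}(X+Z)\le C\,\frac{1+\alpha^2\Lambda}{|\kappa|}\,\|f\| .
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t2}}

We first give a bound which covers obstacles that are neither small nor weak.

\begin{lemma}\label{l:L1}
Let $m\ge0$ be bounded and periodic, and let $\vartheta:=\int_\Omega\min\{m,1\}$. Then
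$\dist(0,\sigma(H_m))\ge c\,\vartheta^2$ with a universal $c>0$.
\end{lemma}

\begin{proof}
We may assume $\vartheta>0$. Let $u\in H^1(\R^2)$, $U=u^2$ and $\nu=\|u\|\,\|L_mu\|$.
Integrating \eqref{square} gives $\int m|U|\le\nu$, and hence $\|\db U\|_1\le2\nu$.
Let $U_r=U*1_{D_r}/(\pi r^2)$ with $r\ge1$. Then
\[
U-U_r=\frac{(1-|z|^2/r^2)_+}{\pi z}*\db U .
\]
Thus $\|U-U_r\|_1\le Cr\nu$. Also $\|\nabla U_r\|_1\le C\|U\|_1/r$. The Poincar\'e
inequality in each cell gives
\[
\vartheta\|U_r\|_1\le\int\min\{m,1\}|U_r|+C\|\nabla U_r\|_1 .
\]
Together, these bounds yield $\vartheta\|U\|_1\le Cr\nu+C\|U\|_1/r$. The choice
$r=2C/\vartheta$ gives $\vartheta^2\|u\|\le C'\|L_mu\|$, and we conclude by \eqref{real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Constants may now depend on $\chi$. By Lemma \ref{l:M}, $M(\lambda\chi)$ is strictly
increasing, bounded, and asymptotic to $\lambda\Phi$ as $\lambda\to0$. Hence $\kappa$,
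$\alpha\ell$ and $\min\{\alpha^2\beta,\alpha\}$ are all comparable. Since $\Lambda=1$,
Theorem \ref{t1} gives the estimate for $g/\kappa$ and the upper bound for $g$.

The lower bound for $g$ follows from the estimate for $g/\kappa$ if $\alpha\ell$ is
small. Otherwise $\alpha$ and $\beta$ are bounded from below, and it follows from
Lemma \ref{l:L1}.

Now let $q=\lambda1_D$ with $D$ open, and write $M=M(q)$. Let $X\subset D$ be compact,
and let $F=F_1/z+\dots$ be holomorphic off $X$ with $|F|\le1$. Choose a smooth
$0\le\eta\le1$ which vanishes near $X$ and equals $1$ outside a compact subset of
$D$. Then
\[
\pi F_1=\int\db(\eta Fa^2)=\int\eta Fqab+\int Fa^2\,\db\eta .
\]
Since $M=\lambda\int_D(|a|^2+|b|^2)$, we get
$\pi|F_1|\le M/2+\|\nabla\eta\|_\infty M/\lambda$. Together with Lemma \ref{l:M}, this
shows that
\[
2\pi\sup_{X\subset D}\ac(X)\le\lim_{\lambda\to\infty}M(\lambda1_D)\le2\pi\ac(\overline D).
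\]
For a continuum, $\ac$ equals the logarithmic capacity \cite[Chapter I]{Ga}. If
$D$ is a Jordan domain, exhaust it by closed Jordan domains. By the
Carath\'eodory kernel theorem their capacities tend to
$\operatorname{cap}(\overline D)$, so the two bounds agree.
\end{proof}

\section{Proof of Theorem \ref{t3}}

Call a bounded real periodic function $m$ \emph{critical} if $L_mu=0$ has two
periodic solutions which are linearly independent over $\R$.

\begin{lemma}\label{l:pf}
For every $m$ there is $t\in\R$ such that $m-t$ is critical.
\end{lemma}

\begin{proof}
We use the familiar parity argument with a Pfaffian. Regard $L^2(\R^2/\Z^2,\C)$ as
a real Hilbert space. The operator $A_mu:=i\overline{L_mu}=2i\partial\bar u-imu$ is
skew-symmetric, and
\begin{equation}\label{pos}
\sps{iu}{A_mu}=-\int_\Omega m|u|^2 .
\end{equation}
Let $\mathcal E_n$ be the space of complex trigonometric polynomials of degree at
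most $n$ in each variable. Let $P_m(t)$ be the Pfaffian, in a fixed orthonormal
basis, of the compression of $A_{m-t}$ to $\mathcal E_n$.

Put $t_0=\|m\|_\infty+1$. By \eqref{pos}, $P_{\theta m}(\pm t_0)\ne0$ for
$\theta\in[0,1]$. So $P_m(\pm t_0)$ has the sign of $P_0(\pm t_0)$. The operator
$A_{-t}$ acts as $it$ on the constants. It is invertible on their orthogonal
complement, since $\|A_{-t}u\|^2=\|\nabla u\|^2+t^2\|u\|^2$. Thus $P_0(t)$ equals $t$
times a continuous function without zeros.

It follows that $P_m(t_n)=0$ for some $|t_n|<t_0$. The kernel of a skew-symmetric
matrix of even size has even dimension, so we find two orthonormal vectors in the
kernel of the compression. They satisfy $\|\nabla u\|\le2t_0$. By compactness, a
subsequence converges in $L^2$ to two orthonormal solutions of $L_{m-t}u=0$,
where $t$ is a limit point of $(t_n)$.
\end{proof}

\begin{lemma}\label{l:p}
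A periodic solution $u\not\equiv0$ of $L_mu=0$ has no zeros. If $m$ is critical,
then for every $p\in\R^2$ there is a periodic solution $u_p$ whose primitive $w_p$
in \eqref{prim} is such that $w_p-p\cdot x$ is periodic.
\end{lemma}

\begin{proof}
Write $m\bar u/u=\mu+2\db s$ with $\mu\in\C$ and $s$ continuous and periodic. Then
$u\exp(-s-i\Im(\mu\bar z))$ is entire and bounded, hence constant. This proves the
first claim.

Let $m$ be critical, and let $u$ range over a two-dimensional space of periodic
solutions. The primitive $w$ of $u$ equals $p(u)\cdot x$ plus a periodic function,
where $p(u)$ is the mean of $\nabla w$. If $p(u)=p(\tilde u)$, then $w-\tilde w$ is
periodic, hence constant by the maximum principle. So $u=\pm\tilde u$. In
particular, $p(u)\ne0$ for $u\ne0$. Since $p(tu)=t^2p(u)$, the map
$\R u\mapsto p(u)/|p(u)|$ is a continuous injection of the projective line into the
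circle. It is therefore onto. For $p=0$ we take $u_p=0$.
\end{proof}

\begin{lemma}\label{l:cmp}
Let $m$ be critical, and let $m'$ be bounded and periodic with $m'\ge m$ or
$m'\le m$. Suppose that $H_{m'}\psi=0$ has a solution $\psi\not\equiv0$ with
$\psi(x+n)=e^{ik\cdot n}\psi(x)$. Then $m'=m$ and $k\in2\pi\Z^2$.
\end{lemma}

\begin{proof}
We treat $m'\ge m$; in the other case maxima are replaced by minima. Write
$\psi=(a,-ib)$. For $|\omega|=1$, the function $u=\omega a+\bar\omega\bar b$ solves
$L_{m'}u=0$. Let $w$ be its primitive. We claim that $\omega$ and $p$ can be chosen so
that $u\not\equiv0$ and $w-w_p$ attains its maximum over $\R^2$.

If $2k\in2\pi\Z^2$, choose any $\omega$ with $u\not\equiv0$. Then $u^2$ is periodic, so
$w-w_p$ is periodic for a suitable $p$.

If $2k\notin2\pi\Z^2$, then $a$ and $\bar b$ have different quasi-momenta, so
$u\not\equiv0$ for every $\omega$. We have
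\[
\Re(u^2dz)=\Re(2a\bar b\,dz)+\Re\big(\omega^2(a^2dz+b^2d\bar z)\big).
\]
The form $\Re(2a\bar b\,dz)$ is closed and periodic. Let $v_0$ be its primitive, and
choose $p$ so that $v_0-w_p$ is periodic. The form $a^2dz+b^2d\bar z$ is closed and
has quasi-momentum $2k$. By Fourier series, it has a primitive $v_2$ with the same
quasi-momentum. Then
\[
w-w_p=v_0-w_p+\Re(\omega^2v_2)\le v_0-w_p+|v_2| .
\]
The right side is continuous and periodic. We choose $\omega$ so that equality
holds at one of its maximum points. This proves the claim.

By \eqref{prim},
\[
\Delta(w-w_p)=2(m'-m)|\nabla w|+2m(|\nabla w|-|\nabla w_p|)\ge\mathbf b\cdot\nabla(w-w_p)
\]
with bounded $\mathbf b$. Hence $w-w_p$ is constant, $u^2=u_p^2$ and
$(m'-m)|u|^2=0$. By Lemma \ref{l:p}, $u=\pm u_p$ has no zeros, so $m'=m$. Finally,
$u$ is periodic and is a sum of functions with quasi-momenta $k$ and $-k$. This
forces $k\in2\pi\Z^2$.
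\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\tau(m)$ be a number given by Lemma \ref{l:pf}. Then $0\in\sigma(H_{m-\tau(m)})$.
Apply Lemma \ref{l:cmp} to $m-\tau(m)$ and $m-t$. It shows that no fiber of $H_{m-t}$
has the eigenvalue zero, unless $t=\tau(m)$ and the quasi-momentum is zero. This
proves (ii) and the uniqueness in (i). If $m\le m'$ and $\tau(m')\le\tau(m)$, then
$m'-\tau(m')\ge m-\tau(m)$. The same lemma gives equality, and so $m'=m$.

If $0\in\sigma(H_m)$, then $m$ is critical, and $w=w_{(1,0)}$ has the properties in
(iii) by Lemma \ref{l:p}. Conversely, given $w$, the function $u=\sqrt{2\partial w}$
solves $L_mu=0$, and $|u|$ is bounded above and below by positive constants.
Cutting off $Ju$ on large discs produces a Weyl sequence at zero.
\end{proof}

\section{Proof of Proposition \ref{p4}}

In both examples we choose $w$ first and then define $q=\Delta w/(2|\nabla w|)$.

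\begin{proof}[Proof of (i)]
Let $0\le\varphi\in C_c^\infty((-1/2,1/2))$ be non-zero. Put
$v=\varphi(x_1)\varphi(x_2)$ and $w=x_1+tv$. For small $t$,
\[
|\nabla w|^{-1}=1-t\,\partial_1v+t^2\big((\partial_1v)^2-\tfrac12(\partial_2v)^2\big)+O(t^3).
\]
Integration by parts gives $\int\Delta v=\int\Delta v\,\partial_1v=0$ and
$\int\Delta v\,(\partial_jv)^2=-2I^2$ for $j=1,2$, where $I=\int\varphi\varphi'^2>0$.
Hence $\int q=-t^3I^2/2+O(t^4)$, which is positive for small $t<0$. Take $\chi=q$.
The mass of $H(\alpha,1/\alpha)$ has the form in Theorem \ref{t3}(iii), with the
function $x_1+t\alpha\sum_nv((x-n)/\alpha)$. So the gap is closed.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\mathcal W$ be the set of smooth real functions without critical points which
equal $x_1$ outside a compact subset of the interior of $\Omega$. Put
\[
\mu(w)=\sup\frac{|\Delta w|}{|\nabla w|},\qquad A(w)=\int_\Omega|\nabla w| .
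\]
We first construct $w_n\in\mathcal W$ and $\mu_n\to\infty$ with $\mu(w_n)\le\mu_n$ and
$A(w_n)\ge c\mu_n$.

For small $\ep$, take the triangle wave with corners on $\ep\Z$ and extreme values
$\pm(1/2-3\ep)$. Let $\varphi$ be its mollification on the scale $\ep^2$. Let $\eta_0$
be even and non-increasing on $[0,\infty)$, equal to $1$ on $[0,1/2-2\ep]$ and to $0$
on $[1/2-\ep,\infty)$, with $|\eta_0^{(j)}|\le C\ep^{-j}$ for $j=1,2$. Set
$\eta=\eta_0(x_1)\eta_0(x_2)$ and
\[
v=(1-\eta)x_1+\eta\,\big(\ep x_1+\varphi(x_2)\big).
\]
Since $\partial_1\eta\cdot(\varphi-(1-\ep)x_1)\ge0$, we have $\partial_1v\ge\ep$. Thus
$v\in\mathcal W$ and $\mu(v)\le C\ep^{-4}$.

Where $\eta=1$ and $\dist(x_2,\ep\Z)>\ep^2$, the function $v$ is locally affine with
gradient $(\ep,\pm(1-6\ep)/\ep)$. This region contains at least $(1-C\ep)\ep^{-2}$
disjoint squares of side $\rho=(1-C\ep)\ep$, each with a side parallel to $\nabla v$.
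Given $w\in\mathcal W$, replace $v$ in each such square by
\[
v(x_0)+\rho\,|\nabla v(x_0)|\,w\big(O^{-1}(x-x_0)/\rho\big).
\]
Here $x_0$ is the centre of the square, and the rotation $O$ takes $(1,0)$ to the
direction of $\nabla v(x_0)$. The new function $w'$ lies in $\mathcal W$, and
\[
\mu(w')\le\max\{C\ep^{-4},\mu(w)/\rho\},\qquad A(w')\ge(1-C\ep)A(w)/\rho .
\]
Iterate this step with $\ep_n=2^{-n}$ for $n\ge n_0$, where $n_0$ is large. Start from
$w_{n_0}=x_1$ and $\mu_{n_0}=C\ep_{n_0}^{-4}$, and put $\mu_{n+1}=\mu_n/\rho_n$. By
induction, $\mu_n\ge C\ep_n^{-4}$ and $\mu(w_n)\le\mu_n$. Also $A(w_n)\ge c\mu_n$, since
$\prod_n(1-C\ep_n)>0$.

Now take $x_1+t\,\theta(x)\log|x|$, where $\theta$ is smooth, vanishes near $0$ and
equals $1$ for $|x|\ge1/3$. Fix $t>0$ so small that there are no critical points.
In a fixed small square around $0$, replace $x_1$ by a rescaled copy of $w_n$. Call
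the result $w$, and let $q_n=\Delta w/(2|\nabla w|)$. Then $q_n$ is supported in
$\Omega$ and $\|q_n\|_\infty\le\lambda_n:=C\mu_n$. Put $\chi_n=q_n/\lambda_n$.

The function $u=\sqrt{2\partial w}$ solves $L_{q_n}u=0$, and $u=1+t/(2z)+\dots$ at
infinity. By uniqueness, $u=a+\bar b$. Comparing the coefficients of $1/z$ by
\eqref{ab2} gives $M(q_n)=\pi t=:M_0$. Moreover,
\[
\int_\Omega(|a|^2+|b|^2)\ge\frac12\int_\Omega|\nabla w|\ge c\lambda_n .
\]
Lemma \ref{l:up} yields $g\le C\lambda_n^{-1/2}=C\alpha(\alpha^3\beta)^{-1/2}$.
\end{proof}

\appendix
\section{Estimate for the resolvent of one obstacle}

For a disc $B$, we denote by $tB$ the concentric disc dilated by the factor $t$.

\begin{lemma}\label{l:key}
There are universal constants $R>3$, $\ep\in(0,1)$ and $C$ with the following
property. Let $q$ be bounded, real and compactly supported. Let $B$ be a disc of
radius $\rho$ such that $q\ge-\ep/\rho$ on $2RB$. Let $f\in L^2$ be supported in $B$,
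and put $\psi=G_qf$. Then
\[
\int_{3B}|\psi|^2\le C\rho^2\|f\|^2,\qquad
\big\|\eta|\psi|^2\big\|_2\le C\rho\|f\|^2\big(\|\nabla\eta\|_2+\|\eta q_-\|_2\big)
\]
for every compactly supported Lipschitz function $\eta$ which vanishes on $2B$.
\end{lemma}

\begin{proof}
By scaling we may take $B=D_1$. By \eqref{real} it suffices to consider a solution
of $L_qu=f$, with $f$ scalar and supported in $D_1$, and with $u=O(1/|z|)$ at
infinity. Put $U=u^2$ and $I=\int_{D_3}|U|$.

The form $\Re(U\,dz)$ is closed in $|z|>1$, and $U=O(|z|^{-2})$. So it has a
single-valued primitive $w$ there, which satisfies \eqref{prim} and is harmonic
and bounded near infinity. Choose $r\in(1,2)$ with $\int_{|z|=r}|U|\le I$. Then the
oscillation of $w$ on this circle is at most $I$. We apply the maximum principle
in $|z|\ge r$, infinity being a removable singularity. After adding a constant,
we get $0\le w\le I$ for $|z|\ge2$.

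Let $\eta$ vanish on $D_2$. Multiplying \eqref{prim} by $\eta^2w$ gives
\[
\int\eta^2|\nabla w|^2\le2I\int\eta^2q_-|\nabla w|+2I\int|\eta|\,|\nabla\eta|\,|\nabla w| ,
\]
and hence
\begin{equation}\label{cacc}
\|\eta U\|_2\le2I\big(\|\nabla\eta\|_2+\|\eta q_-\|_2\big).
\end{equation}
It remains to prove that $I\le C\|f\|^2$.

Assume $\ep R\le1$. Use \eqref{cacc} with $\eta=1$ on $D_R\setminus D_3$, $\eta$
supported in $D_{2R}$, and $\|\nabla\eta\|_2\le C$. With $C$ independent of $R$ and
$\ep$, this gives
\[
\|U\|_{L^2(D_R\setminus D_3)}\le CI,\qquad\int_{D_R}|U|\le CRI .
\]
Let $\zeta=1$ on $D_3$, $\zeta=\log(R/|z|)/\log(R/3)$ on $D_R\setminus D_3$, and
$\zeta=0$ elsewhere. Then $\|\nabla\zeta\|_2^2=2\pi/\log(R/3)$. Put $q_+=q+q_-$. By
\eqref{square},
\[
\db(\zeta U)=\zeta q_+|U|+W,\qquad W:=-\zeta q_-|U|+uf+U\db\zeta ,
\]
and
\[
\|W\|_1\le C\ep RI+I^{1/2}\|f\|+CI\big(\log(R/3)\big)^{-1/2}.
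\]
Since $\int\db(\zeta U)=0$ and $\zeta q_+|U|\ge0$, we have
$\|\db(\zeta U)\|_1\le2\|W\|_1$. The Cauchy formula $\zeta U=2\,\cC\db(\zeta U)$ now
gives $I\le C\|W\|_1$. Choosing first $R$ large and then $\ep$ small, we obtain
$I\le C\|f\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:T}]
If $\ell$ is small, then $\|T\|\le2\|V\|=2\ell/\alpha$ on $L^2(\Omega_\alpha)$, which
gives the claim. Otherwise we may ignore the factor $\ell$. By scaling, it suffices
to prove for $q=\lambda\chi$ that
\begin{equation}\label{goal}
|\sps{\phi_1}{T_q\phi_2}|\le C\prod_{j=1,2}\big(\|\phi_j\|+\Lambda^{1/2}\|H_0\phi_j\|\big),
\end{equation}
with norms in $L^2(\Omega_{3/2})$. Note that $\Lambda=1+\|q_-\|_\infty$.

Let $\Sigma=\Omega_{3/2}\setminus\Omega_{5/4}$, and let $B$, $f$ be as in Lemma
\ref{l:key} with $\rho\le1$. There is a cut-off which vanishes on $2B$, equals $1$
outside $3B$, and has a gradient bounded in $L^2$ independently of $\rho$. We
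multiply it by a fixed cut-off which equals $1$ on $\Omega_{3/2}$, or by one which
equals $1$ on $\Sigma$ and vanishes on $\Omega$. Lemma \ref{l:key} and the
Cauchy--Schwarz inequality then give
\[
\|G_qf\|^2_{L^2(\Omega_{3/2})}\le C\rho\Lambda\|f\|^2,\qquad
\|G_qf\|^2_{L^2(\Sigma)}\le C\rho\|f\|^2 .
\]
The square $\Omega_{3/2}$ is covered by $C\Lambda^2$ discs of radius $\ep/\Lambda$. The
set $\Sigma$ is covered by $C$ discs $B$ of radius $1/(20R)$ such that $q=0$ on $2RB$.
All these discs satisfy the hypothesis of Lemma \ref{l:key}. Splitting $f$
accordingly and using the Cauchy--Schwarz inequality again, we find
\[
\|1_{\Omega_{3/2}}G_q1_{\Omega_{3/2}}\|\le C\Lambda,\qquad
\|1_{\Omega_{3/2}}G_q1_\Sigma\|\le C\Lambda^{1/2},\qquad
\|1_\Sigma G_q1_\Sigma\|\le C .
\]
The same bounds hold for $G_0$.

Finally, let $\eta$ be a smooth cut-off in $\Omega_{3/2}$ which equals $1$ on
$\Omega_{5/4}$. Put $f_j=H_0(\eta\phi_j)=\eta H_0\phi_j+[H_0,\eta]\phi_j$, where the last
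term is supported in $\Sigma$. Since $G_0f_j=\eta\phi_j$, we have
\[
\sps{\phi_1}{T_q\phi_2}=\sps{f_1}{(G_0-G_q)f_2}.
\]
The three bounds and the symmetry of $G_q$ now give \eqref{goal}.
\end{proof}

\end{document}
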